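\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ll}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\G}{\mathcal G}

\title[Coincident root loci with two multiplicities]{Coincident root loci with two multiplicities and Jack polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the variety of monic polynomials with $r$ roots of multiplicity $m$ and $s$ roots of multiplicity $n$. We prove that its ideal is generated by limits of Jack polynomials at $\theta=-m/n$, as suggested by Kasatani, Miwa, Sergeev and Veselov, and we list the generators. We also construct a linear basis of the corresponding ideal of symmetric functions and compute the Hilbert series for all $m,n,r,s$. The basis consists of nonsingular combinations of Jack polynomials produced by translation functors. As an application we obtain a monomial basis for the reduced arc space of a quasi-homogeneous cusp.
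\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $X_\nu$ be the closure of the set of monic polynomials of degree $N$ whose roots have multiplicities $\nu=(\nu_1,\nu_2,\dots)$. Its ideal lies in the algebra of symmetric polynomials in the roots, graded by degree. The problem of finding this ideal goes back to Cayley \cite{Ca}; see also \cite{W,Ch}. For $\nu=(m,1^s)$ Feigin, Jimbo, Miwa and Mukhin \cite{FJMM} found a basis of the ideal consisting of Jack polynomials with a negative rational parameter.

We treat all partitions $\nu=(m^r,n^s)$. Kasatani, Miwa, Sergeev and Veselov \cite[Section 1]{KMSV} suggested that in this generality the ideal should still be generated by Jack polynomials, and they settled the case $\nu=(2^2,1^s)$. The obstacle is that Jack polynomials have poles at the required value of the parameter, and that the ideal jumps at this value.

Several other partial results are known. For $n=1$ the ideals come from submodules of the polynomial representation of a rational Cherednik algebra \cite{ES}, and for $s<m$ the Hilbert series can be read off from \cite{EGL}. The coordinate ring depends only on $r,s$ and $m/n$. For generic values of this ratio its Hilbert series was computed in \cite{SV1} and its Cohen--Macaulay property was proved in \cite{BCES}; see also \cite{ER}. It was observed in \cite[Section 4]{BCES} that the series drops at some special ratios. Write $m/n=a/b$ in lowest terms. To our knowledge, neither generators nor a formula for the Hilbert series were known in the resonant range $a,b\ge2$, $r\ge b$, $s\ge a$. In this range the loci with the same $N$ are not contained in one another.

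Call a sequence of integers $\mu_1\ge\dots\ge\mu_s\ge0$ {\it admissible} if $\mu_j-\mu_{j+a-1}\ge b+1$ for $1\le j\le s-a+1$. Let $l(\mu)$ be the number of its nonzero terms, let $(t)_r=(1-t)\cdots(1-t^r)$, and put
\begin{equation}\label{N}
N_{r,s}(t)=\frac1{(t)_r}\sum_{\mu}t^{|\mu|+r\,l(\mu)},
\end{equation}
the sum being over admissible sequences of length $s$. Let $N^*_{r,s}$ be the series obtained by exchanging $a$ with $b$ and $r$ with $s$. For all $m,n,r,s$ we prove the following.

$1)$ The ideal of $X_{(m^r,n^s)}$ is generated by an explicit set of limits at $\theta=-a/b$ of suitably normalised Jack polynomials, taken in the power sums of the roots divided by $m$ (Theorem \ref{main} and Corollary \ref{loci}).

$2)$ Its preimage in the algebra of symmetric functions has an explicit linear basis (Theorem \ref{main}).

$3)$ The Hilbert series of the coordinate ring of $X_{(m^r,n^s)}$ is (Corollary \ref{loci})
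\begin{equation}\label{H}
H_{r,s}(t)=\sum_{0\le j\le s/a}N_{r+jb,\,s-ja}(t)-\sum_{1\le j\le s/a}N^*_{r+jb,\,s-ja}(t).
\end{equation}

The method comes from the work of Movsisyan and Sergeev \cite{MS} on super Jacobi polynomials, which builds on \cite{SV3}. The eigenfunctions of the Calogero--Moser--Sutherland (CMS) integrals are singular at the special parameter, but the integrals themselves are not. So one can multiply by a Pieri factor and project onto a generalised eigenspace without creating poles. Iterating these {\it translation functors} gives a nonsingular basis. We add a column at each step where \cite{MS} adds a box. The resulting basis turns out to be compatible with certain unions of coincident root loci, and a single locus is recovered from two such unions.

\section{Jack polynomials}
Let $\Lambda$ be the algebra of symmetric functions over $\C$, with the usual elements $p_k,e_k,m_\lambda$. We identify partitions with Young diagrams and order them {\it lexicographically}. The {\it leading diagram} of a nonzero homogeneous $f\in\Lambda$ is the largest $\lambda$ such that $m_\lambda$ occurs in $f$. Multiplication by $e_k$ adds a column of length $k$ to the leading diagram.

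Let $P_\lambda=P_\lambda(\theta)=m_\lambda+(\text{lower terms})$ be the Jack symmetric functions, where $\theta^{-1}$ is the parameter $\alpha$ of \cite{Mac}. For $r,s\ge0$ define a homomorphism $\varphi_{r,s}$ by
$$
\varphi_{r,s}(p_k)=x_1^k+\dots+x_r^k-\theta^{-1}(y_1^k+\dots+y_s^k).
$$
Put
$$
c_\lambda=\prod_{(i,j)\in\lambda}\bigl(\lambda_i-j+\theta(\lambda'_j-i+1)\bigr),\qquad
c'_\lambda=\prod_{(i,j)\in\lambda}\bigl(\lambda_i-j+1+\theta(\lambda'_j-i)\bigr).
$$
We need the duality and evaluation formulae \cite[VI.10]{Mac}:
\begin{gather}
\varphi_{0,s}(P_\lambda)=(-1)^{|\lambda|}\,\frac{c'_\lambda}{c_\lambda}\,P_{\lambda'}(y_1,\dots,y_s;\theta^{-1}),\label{dual}\\
\varphi_{r,0}(P_\lambda)(1,\dots,1)=c_\lambda^{-1}\prod_{(i,j)\in\lambda}\bigl(j-1+\theta(r-i+1)\bigr).\label{eval}
\end{gather}

\begin{thm}[\cite{SV2}]\label{SV}
Over $\C(\theta)$ the kernel of $\varphi_{r,s}$ is spanned by the $P_\lambda$ with $\lambda'_{s+1}>r$.
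\end{thm}

Define the CMS integrals $\Ll_k$, $k\ge1$, by
$$
\Ll_kP_\lambda=\varepsilon_k(\lambda)P_\lambda,\qquad
\varepsilon_k(\lambda)=\sum_{i\ge1}\Bigl[(\lambda_i-\theta(i-1))^k-(-\theta(i-1))^k\Bigr].
$$
In $M$ variables there are Sekiguchi--Debiard differential operators of orders $j=1,\dots,M$. They are polynomial in $\theta$, and their eigenvalues on $P_\lambda$ are the elementary symmetric polynomials $e_j$ in the numbers $\lambda_i+(M-i)\theta$ \cite[VI.3, Example 3, and VI.4]{Mac}. Now $\varepsilon_k(\lambda)$ is a symmetric polynomial of degree $k$ in these numbers, with coefficients in $\C[\theta]$. Since $M$ is arbitrary, $\Ll_k$ preserves $\Lambda[\theta]$ and is a differential operator of order at most $k$: its $(k+1)$-fold commutators with multiplication operators vanish.

For the rest of the paper $a,b$ are coprime positive integers and $\theta_0=-a/b$. Let $\Oo\subset\C(\theta)$ be the ring of functions with no pole at $\theta_0$. Let $I_{r,s}\subset\Lambda$ be the kernel of $\varphi_{r,s}$ at $\theta=\theta_0$, that is, of the map
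$$
p_k\longmapsto\sum_{i=1}^r x_i^k+\frac ba\sum_{j=1}^s y_j^k .
$$
We set $I_{r,s}=\Lambda$ if $r<0$ or $s<0$, and
$$
J_{r,s}=\bigcap_{j\ge0}I_{r+jb,\,s-ja}.
$$
A homogeneous ideal of $\Lambda$ will be called {\it invariant} if it is stable under all $\Ll_k$ at $\theta=\theta_0$. The ideal $I_{r,s}$ can be larger than the limit of the generic kernel, so its invariance needs a proof.

\begin{proposition}\label{inv}
The ideals $I_{r,s}$ and $J_{r,s}$ are invariant.
\end{proposition}
\begin{proof}
Let $\varphi=\varphi_{r,s}$ and $R=\varphi(\Lambda\otimes\C(\theta))$. By Theorem \ref{SV}, $\Ll_k$ induces a differential operator $D$ of order at most $k$ on $R$. Put $t_i=\varphi(p_i)$ for $1\le i\le r+s$. The Jacobian of the $t_i$ is a unit of $\Oo$ times the Vandermonde determinant $\delta$ of all the variables $x,y$. Hence the $t_i$ form a transcendence basis of $\C(\theta)(x,y)$ over $\C(\theta)$, and the derivations $\partial/\partial t_i$ preserve $\Oo[x,y,\delta^{-1}]$.

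In characteristic zero a differential operator from $R$ to $\C(\theta)(x,y)$ is determined by its restriction to the polynomials in a transcendence basis. So $D=\sum_{|\gamma|\le k}d_\gamma\,\partial_t^\gamma$. The coefficients $d_\gamma$ are found recursively from the values $D(t^\gamma)=\varphi(\Ll_k p^\gamma)$, and therefore lie in $\Oo[x,y]$. Thus the identity $\varphi\Ll_k=D\varphi$ can be specialised at $\theta_0$, and $I_{r,s}$ is invariant. An intersection of invariant ideals is invariant.
\end{proof}

The two kinds of variables play symmetric roles. Given an object attached to $(a,b;r,s)$, we mark by a star the object attached to $(b,a;s,r)$. Starred symmetric functions and ideals are transported by the automorphism $p_k\mapsto(a/b)p_k$ of $\Lambda$. Then
$$
I^*_{r,s}=I_{r,s},\qquad J^*_{r,s}=\bigcap_{j\ge0}I_{r-jb,\,s+ja},$$
and every statement below has a {\it mirror} statement. By \eqref{dual}, the polynomial $P^*_\lambda$, whenever it is defined, is the limit at $\theta_0$ of a scalar multiple of $P_{\lambda'}(\theta)$.

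\section{Translation functors}
Write $\lambda\sim\rho$ if $\varepsilon_k(\lambda)=\varepsilon_k(\rho)$ at $\theta_0$ for all $k$. In particular, equivalent diagrams have the same size.

\begin{lemma}\label{class}
Each of the following is equivalent to $\lambda\sim\rho$:

$1)$ the multisets $\{b\lambda_i+a(i-1)\}_{i\ge1}$ and $\{b\rho_i+a(i-1)\}_{i\ge1}$ coincide;

$2)$ the multisets $\{a\lambda'_j+b(j-1)\}_{j\ge1}$ and $\{a\rho'_j+b(j-1)\}_{j\ge1}$ coincide.
\end{lemma}
\begin{proof}
The first condition is equivalent to $\lambda\sim\rho$ because power sums determine a finite multiset. Let $C_\lambda(T)=\sum_{(i,j)\in\lambda}T^{a(i-1)+b(j-1)}$. Summing along rows gives
$$
\sum_{i\ge1}T^{b\lambda_i+a(i-1)}=\frac1{1-T^a}-(1-T^b)C_\lambda(T),
$$
and summing along columns gives the transposed identity. So both conditions say that $C_\lambda=C_\rho$.
\end{proof}

Let $\Pi_\lambda$ be the projector onto the span of the $P_\rho$ with $\rho\sim\lambda$, along the other Jack polynomials. For $\lambda\neq\emptyset$ define the translation functor
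$$
F_\lambda(f)=\Pi_\lambda(e_kf),
$$
where $k$ is the length of the last column of $\lambda$. The next statement is our version of \cite[Proposition 3.1]{MS}.

\begin{proposition}\label{nopole}
The operators $\Pi_\lambda$ and $F_\lambda$ have no poles at $\theta_0$. Their values at $\theta_0$ preserve every invariant ideal.
\end{proposition}
\begin{proof}
It is enough to work in degree $|\lambda|$. Choose a $\C$-linear combination $\Ll$ of the $\Ll_k$ whose eigenvalues $\varepsilon(\rho)$, taken at $\theta_0$, separate the equivalence classes in this degree. The polynomials
$$
f(T)=\prod_{\rho\sim\lambda}(T-\varepsilon(\rho)),\qquad g(T)=\prod_{\rho\not\sim\lambda}(T-\varepsilon(\rho))
$$
have resultant invertible in $\Oo$. Hence $uf+vg=1$ for some $u,v\in\Oo[T]$, and $\Pi_\lambda=v(\Ll)g(\Ll)$.
\end{proof}

We now collect the combinatorial facts needed to apply these functors.

\begin{definition}
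A diagram $\lambda$ is singular if it has a box $(i,j)$ with $b(\lambda_i-j)=a(\lambda'_j-i+1)$, that is, if $c_\lambda(\theta_0)=0$. Otherwise it is regular.
\end{definition}

Boxes of this kind were studied by means of boundary paths in \cite{LW}.

\begin{lemma}\label{min}
A regular diagram is the smallest element of its equivalence class.
\end{lemma}
\begin{proof}
Suppose that $\rho\sim\lambda$ and $\rho<\lambda$. Let $i$ be the first row in which they differ, and let $l=\lambda_i>\rho_i$. Then $\rho'_j=\lambda'_j$ for $j>l$, and $\rho'_l=i-1$. By Lemma \ref{class} there is $j\le l$ with
$$
a(i-1)+b(l-1)=a\lambda'_j+b(j-1).
$$
This is the equality $b(\lambda_i-j)=a(\lambda'_j-i+1)$, so $\lambda$ is singular.
\end{proof}

Admissible sequences were defined in the Introduction; for $a\ge2$ they are the $(a-1,b+1)$-admissible partitions of \cite{FJMM}. For $a=1$ only the empty sequence is admissible. An initial segment of an admissible sequence is admissible. An admissible sequence of length $s$ satisfies
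\begin{equation}\label{gap}
\mu_j-\mu_{j+k(a-1)}\ge k(b+1)\qquad\text{if } j,k\ge1,\ \ j+k(a-1)\le s .
\end{equation}

\begin{lemma}\label{hooks}
Let $\lambda$ have $l$ columns.

$1)$ If $(\lambda'_1,\dots,\lambda'_{l-1})$ is admissible, then $\lambda$ is regular.

$2)$ If $(\lambda'_1,\dots,\lambda'_l)$ is admissible, then in addition $c'_\lambda(\theta_0)\ne0$.
\end{lemma}
\begin{proof}
If the factor of $c_\lambda$ at a box $(i,j)$ vanishes, then $\lambda_i-j=ak$ and $\lambda'_j-i+1=bk$ for some $k\ge1$. So $j+ak\le l$ and $\lambda'_j-\lambda'_{j+ak}<bk$. Since $j+k(a-1)\le l-1$, this contradicts \eqref{gap}.

If the factor of $c'_\lambda$ at $(i,j)$ vanishes, then $\lambda_i-j+1=ak$ and $\lambda'_j-i=bk$ for some $k\ge1$. So $j+ak-1\le l$ and $\lambda'_j-\lambda'_{j+ak-1}\le bk$, which again contradicts \eqref{gap}.
\end{proof}

\begin{definition}\label{sets}
Let $r,s\ge0$. The set $\A_{r,s}$ consists of the diagrams $\lambda$ with $\lambda'_{s+1}\le r$ for which the sequence $\mu_j=\max(\lambda'_j-r,0)$, $1\le j\le s$, is admissible. Put
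$$
\U_{r,s}=\bigcup_{0\le j\le s/a}\A_{r+jb,\,s-ja}.
$$
The set $\G_{r,s}$ consists of the diagrams $\lambda\notin\U_{r,s}$ whose column lengths, with the last one omitted, form an admissible sequence.
\end{definition}

A diagram of $\A_{r,s}$ is the same as a pair $(\kappa,\mu)$, where $\mu$ is admissible of length $s$ and $\kappa=(\lambda_1,\dots,\lambda_r)$ is a weakly decreasing sequence with all terms at least $l(\mu)$. Therefore
\begin{equation}\label{count}
\sum_{\lambda\in\A_{r,s}}t^{|\lambda|}=N_{r,s}(t).
\end{equation}
From now on we abbreviate $(r_j,s_j)=(r+jb,s-ja)$.

\begin{lemma}\label{comb}
$1)$ We have $\lambda\in\A_{r,s}$ if and only if $\lambda'_{s+1}\le r$, the sequence $(\lambda'_1,\dots,\lambda'_s)$ is admissible, and either $s<a$ or $\lambda'_{s-a+1}>r+b$.

$2)$ If $\lambda\in\A_{r,s}$, then $\lambda'_{s_j+1}>r_j$ for $1\le j\le s/a$. In particular, the union defining $\U_{r,s}$ is disjoint.

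$3)$ We have $\lambda\in\U_{r,s}$ if and only if, for some $0\le j\le s/a$, the sequence $(\lambda'_1,\dots,\lambda'_{s_j})$ is admissible and $\lambda'_{s_j+1}\le r_j$.
\end{lemma}
\begin{proof}
For $j\le s-a+1$ the inequality $\mu_j-\mu_{j+a-1}\ge b+1$ is equivalent to $\lambda'_j-\max(\lambda'_{j+a-1},r)\ge b+1$. This gives $1)$. By \eqref{gap},
$$
\mu_{s-ja+1}\ge\mu_{s-j(a-1)}\ge j(b+1),
$$
which gives $2)$. The condition in $3)$ is necessary by $1)$. Conversely, if $j$ is the largest index satisfying it, then $\lambda\in\A_{r_j,s_j}$ by $1)$.
\end{proof}

\section{Nonsingular basis}
\begin{definition}
Put $B_\emptyset=1$. For $\lambda\ne\emptyset$ put $B_\lambda=F_\lambda(B_{\lambda^-})$, where $\lambda^-$ is $\lambda$ without its last column.
\end{definition}

The polynomials $B_\lambda$ depend on $a,b$ but not on $r,s$.

\begin{thm}\label{basis}
$1)$ The polynomial $B_\lambda$ has no pole at $\theta_0$ and has the form
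$$
B_\lambda=P_\lambda+\sum_{\rho\sim\lambda,\ \rho<\lambda}u_{\lambda\rho}(\theta)P_\rho=m_\lambda+(\text{lower terms}).
$$

$2)$ If $\lambda$ is regular, then $B_\lambda=P_\lambda$. In particular, $P_\lambda$ has no pole at $\theta_0$.

$3)$ If a regular $\lambda$ is the leading diagram of an element of an invariant ideal, then $P_\lambda(\theta_0)$ belongs to this ideal.
\end{thm}
\begin{proof}
Suppose that $f=m_\lambda+(\text{lower terms})$ is homogeneous. Then $f$ is $P_\lambda$ plus a combination of the $P_\rho$ with $\rho<\lambda$. So $\Pi_\lambda f$ has the form stated in $1)$, and by Lemma \ref{min} it equals $P_\lambda$ when $\lambda$ is regular. Taking $f=e_kB_{\lambda^-}$, we get $1)$ and $2)$ by induction from Proposition \ref{nopole}. Taking $f$ in the ideal, we get $3)$ from the same proposition.
\end{proof}

From now on $B_\lambda$, and $P_\lambda$ for regular $\lambda$, denote the values at $\theta_0$ unless we say otherwise. The $B_\lambda$ form a basis of $\Lambda$. Proposition \ref{nopole} has the following consequence.

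\begin{corollary}\label{grow}
Let $\rho$ consist of the first several columns of $\lambda$. Any invariant ideal containing $B_\rho$ contains $B_\lambda$.
\end{corollary}

Let $V_{r,s}$ be the span of the $B_\lambda$ with $\lambda\in\A_{r,s}$.

\begin{lemma}\label{inJ}
We have $V_{r,s}\subset J_{r+b,\,s-a}$.
\end{lemma}
\begin{proof}
Let $\lambda\in\A_{r,s}$, and let $\rho$ be the part of $\lambda$ lying in the first $s$ columns. By Lemmas \ref{comb} and \ref{hooks}, $\rho$ is regular and $\rho'_{s_j+1}>r_j$ for $1\le j\le s/a$. By Theorem \ref{SV}, $\varphi_{r_j,s_j}(P_\rho)=0$ identically in $\theta$ for these $j$. Hence $B_\rho=P_\rho\in J_{r+b,s-a}$, and Corollary \ref{grow} applies.
\end{proof}

\section{Specialisation}
We now study $\varphi_{r,s}$ at $\theta=\theta_0$. Monomials are ordered lexicographically with $x_1>\dots>x_r>y_1>\dots>y_s$. All elements of $\Lambda$ considered in this section are homogeneous.

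\begin{proposition}\label{lower}
No element of $I_{r,s}$ has its leading diagram in $\A_{r,s}$.
\end{proposition}
\begin{proof}
Suppose that $f\in I_{r,s}$ has leading diagram $\lambda\in\A_{r,s}$. Substitute $p_k+x_1^k+\dots+x_r^k$ for $p_k$ in $f$, and let $h\in\Lambda$ be the coefficient of $x_1^{\lambda_1}\cdots x_r^{\lambda_r}$. Then $h\in I_{0,s}$, and the leading diagram of $h$ is $\rho=(\lambda_{r+1},\lambda_{r+2},\dots)$.

The diagram $\rho$ has at most $s$ columns, and their lengths form an admissible sequence. So $c_\rho$ and $c'_\rho$ do not vanish at $\theta_0$, by Lemma \ref{hooks}. Theorem \ref{basis} gives $P_\rho\in I_{0,s}$. But by \eqref{dual} the monomial $y^{\rho'}$ occurs in $\varphi_{0,s}(P_\rho)$ with the nonzero coefficient $\pm c'_\rho/c_\rho$. This is a contradiction.
\end{proof}

The next lemma describes how the two smallest loci with the same $N$ meet.

\begin{lemma}\label{wheel}
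If $h\in I_{b,0}$ and $\varphi_{0,a}(h)$ is nonzero with leading monomial $y^\mu$, then $\mu_1-\mu_a\ge b+1$.
\end{lemma}
\begin{proof}
We prove the mirror statement: if $h\in I_{0,a}$ and $\varphi_{b,0}(h)$ has leading term $x^\kappa$, then $\kappa_1-\kappa_b\ge a+1$.

The numbers $a(i-1)$, $1\le i\le b$, are distinct modulo $b$. So, by Lemma \ref{class}, $\kappa$ is the only diagram with at most $b$ rows in its class. The map $\varphi_{b,0}$ kills the Jack polynomials with more than $b$ rows. Hence
$$
\varphi_{b,0}(\Pi_\kappa h)=P_\kappa(x_1,\dots,x_b;\theta)
$$
identically in $\theta$. At $\theta_0$ we have $\Pi_\kappa h\in I_{0,a}$. Evaluating $\varphi_{b,0}$ at $x=(1,\dots,1)$ and evaluating $\varphi_{0,a}$ at $y=(1,\dots,1)$ give the same homomorphism $p_k\mapsto b$. Therefore the rational function \eqref{eval}, with $r=b$ and $\lambda=\kappa$, vanishes at $\theta_0$.

In the numerator of \eqref{eval} only the box $(1,a+1)$ can give a vanishing factor, and it does so exactly when $\kappa_1>a$. In the denominator only the box $(1,\kappa_1-a)$ can give one, and it does so exactly when $1\le\kappa_1-a\le\kappa_b$. Both factors are equal to $a+b\theta$. If $\kappa_1-\kappa_b\le a$, then either both occur or neither does, and the value at $\theta_0$ is nonzero.
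\end{proof}

For generic $\theta$ the leading monomials in the image of $\varphi_{r,s}$ correspond to the diagrams with $\lambda'_{s+1}\le r$ \cite{SV1,SV2}. This can fail at $\theta_0$. The main point of this section is that it remains true on the ideal $I_{r+b,s-a}$.

\begin{proposition}\label{upper}
Let $f\in I_{r+b,\,s-a}$, and suppose that $g=\varphi_{r,s}(f)$ is nonzero with leading monomial $x^\kappa y^\mu$. Then $\mu$ is admissible and all terms of $\kappa$ are at least $l(\mu)$. In other words, the pair $(\kappa,\mu)$ corresponds to a diagram of $\A_{r,s}$.
\end{proposition}
\begin{proof}
Both $\kappa$ and $\mu$ are weakly decreasing, because $g$ is symmetric in $x$ and in $y$. Fix $1\le j\le s-a+1$ and let $W=\{j,\dots,j+a-1\}$. In $f$ make the substitution
$$
p_k\longmapsto p_k+\sum_{i=1}^rx_i^k+\frac ba\sum_{l\notin W}y_l^k,
$$
and let $h\in\Lambda$ be the coefficient of $x^\kappa\prod_{l\notin W}y_l^{\mu_l}$. Then $h\in I_{b,0}$, since $f\in I_{r+b,s-a}$. The leading monomial of $\varphi_{0,a}(h)$ has exponents $\mu_j,\dots,\mu_{j+a-1}$. By Lemma \ref{wheel}, $\mu$ is admissible.

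It remains to show that if $r\ge1$ and $d=\kappa_r<s$, then $\mu_{d+1}=0$. Write the coefficient of $x_1^{\kappa_1}\cdots x_{r-1}^{\kappa_{r-1}}$ in $g$ as $\sum_{k=0}^dx_r^kG_k(y)$. The leading monomial of $G_d$ is $y^\mu$. The polynomials $\varphi_{r,s}(p_k)$, and hence $g$, satisfy
$$
(b\,x_r\partial_{x_r}-a\,y_j\partial_{y_j})\,g=0\quad\text{on the hyperplane } x_r=y_j .
$$
Therefore
$$
\sum_{k=0}^dM_{jk}G_k=0\quad(1\le j\le d+1),\qquad M_{jk}=y_j^k\,(bk-a\,y_j\partial_{y_j}).
$$
Entries in different rows of the square matrix $M$ commute. So its determinant is well defined and alternating in the columns. Apply to the $j$-th equation the cofactor of $M_{jd}$ and sum over $j$. We obtain $(\det M)\,G_d=0$.

The determinant is a sum over the permutations $w$ of $(d,d-1,\dots,0)$, and the term indexed by $w$ sends $y^\gamma$ to $\pm\prod_j(bw_j-a\gamma_j)\,y^{\gamma+w}$. The monomial $y^{\mu}y_1^dy_2^{d-1}\cdots y_d$ can arise only from $\gamma=\mu$ and $w=(d,d-1,\dots,0)$. Hence
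$$
\prod_{j=1}^{d+1}\bigl(b(d+1-j)-a\mu_j\bigr)=0 .
$$
So for some $j$ and some $k\ge0$ we have $d+1-j=ak$ and $\mu_j=bk$. If $k\ge1$, then $j+k(a-1)\le s$, and \eqref{gap} gives $\mu_j\ge k(b+1)$, which is false. Thus $k=0$ and $\mu_{d+1}=0$.
\end{proof}

\begin{thm}\label{step}
For all $r,s\ge0$,
$$
I_{r+b,\,s-a}=V_{r,s}\oplus(I_{r+b,\,s-a}\cap I_{r,s}),\qquad J_{r+b,\,s-a}=V_{r,s}\oplus J_{r,s}.
$$
The leading monomials of the elements of $\varphi_{r,s}(V_{r,s})$ are exactly the monomials $x^\kappa y^\mu$ corresponding to $\A_{r,s}$.
\end{thm}
\begin{proof}
By Lemma \ref{inJ}, $V_{r,s}\subset J_{r+b,s-a}\subset I_{r+b,s-a}$. By Proposition \ref{lower}, $\varphi_{r,s}$ is injective on $V_{r,s}$. By Proposition \ref{upper}, in each degree the dimension of $\varphi_{r,s}(I_{r+b,s-a})$ is at most the number of diagrams of that size in $\A_{r,s}$. This number is the dimension of $V_{r,s}$ in that degree. So $\varphi_{r,s}(I_{r+b,s-a})=\varphi_{r,s}(V_{r,s})$, and all three claims follow.
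\end{proof}

\section{Coincident root loci}
We begin with the ideals $J_{r,s}$, which correspond to unions of loci. Recall that the diagrams in $\G_{r,s}$ are regular, by Lemma \ref{hooks}.

\begin{thm}\label{union}
$1)$ The leading diagrams of the elements of $J_{r,s}$ are exactly the diagrams $\lambda\notin\U_{r,s}$.

$2)$ The polynomials $B_\lambda$ with $\lambda\notin\U_{r,s}$ form a basis of $J_{r,s}$.

$3)$ The Jack polynomials $P_\lambda$ with $\lambda\in\G_{r,s}$ form a Gr\"obner basis of $J_{r,s}$ in $\Lambda=\C[e_1,e_2,\dots]$. In particular, they generate this ideal.
\end{thm}
\begin{proof}
Iterating Theorem \ref{step} gives
$$
\Lambda=J_{r,s}\oplus\bigoplus_{0\le j\le s/a}V_{r_j,s_j}.
$$
So in each degree the codimension of $J_{r,s}$ is the number of diagrams of that size in $\U_{r,s}$. None of these diagrams is leading for $J_{r,s}$, by Proposition \ref{lower}. This proves $1)$.

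Let $\lambda\notin\U_{r,s}$. Let $l$ be the least integer such that $(\lambda'_1,\dots,\lambda'_l)$ is not admissible, with zero terms allowed. Let $\rho$ be the part of $\lambda$ lying in the first $l$ columns. If $\rho$ satisfied the condition of Lemma \ref{comb}, $3)$ for some $j$, then $s_j<l$, and $\lambda$ would satisfy it too. Hence $\rho\notin\U_{r,s}$, and so $\rho\in\G_{r,s}$.

By $1)$ and Theorem \ref{basis} we have $B_\rho=P_\rho\in J_{r,s}$, and the same argument applies to every diagram of $\G_{r,s}$. Corollary \ref{grow} gives $B_\lambda\in J_{r,s}$, which together with $1)$ proves $2)$. Finally, the product $P_\rho\prod_{j>l}e_{\lambda'_j}$ has leading diagram $\lambda$. This proves $3)$.
\end{proof}

\begin{thm}\label{main}
For all $r,s\ge0$ the following hold.

$1)$ $I_{r,s}=J_{r,s}+J^*_{r,s}$.

$2)$ The ideal $I_{r,s}$ is generated by the Jack polynomials $P_\lambda$, $\lambda\in\G_{r,s}$, and $P^*_\lambda$, $\lambda\in\G^*_{r,s}$.

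$3)$ A linear basis of $I_{r,s}$ is
$$
\{B_\lambda\mid\lambda\notin\U_{r,s}\}\ \cup\bigcup_{1\le j\le s/a}\{B^*_\lambda\mid\lambda\in\A^*_{r+jb,\,s-ja}\}.
$$
\end{thm}
\begin{proof}
Put $K_j=I_{r_0,s_0}\cap\dots\cap I_{r_j,s_j}$. Then $K_0=I_{r,s}$, and $K_j=J_{r,s}$ for $j=\lfloor s/a\rfloor$. Let $1\le j\le s/a$. The mirror statements of Lemma \ref{inJ} and Theorem \ref{step}, applied to $(r_j,s_j)$, read
\begin{gather*}
V^*_{r_j,s_j}\subset J^*_{r_{j-1},s_{j-1}}=J^*_{r,s}\cap K_{j-1},\\
I_{r_{j-1},s_{j-1}}=V^*_{r_j,s_j}\oplus(I_{r_{j-1},s_{j-1}}\cap I_{r_j,s_j}).
\end{gather*}
Intersect the second line with $K_{j-1}$ and use the first. This gives $K_{j-1}=V^*_{r_j,s_j}\oplus K_j$. Consequently
\begin{equation}\label{dec}
I_{r,s}=J_{r,s}\oplus\bigoplus_{1\le j\le s/a}V^*_{r_j,s_j}.
\end{equation}
Each $V^*_{r_j,s_j}$ lies in $J^*_{r,s}\subset I_{r,s}$, which proves $1)$. Statement $2)$ follows from $1)$, Theorem \ref{union} and its mirror. Statement $3)$ follows from \eqref{dec} and Theorem \ref{union}.
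\end{proof}

\begin{corollary}\label{loci}
Let $m/n=a/b$ and $N=mr+ns$. Map $\Lambda$ onto the symmetric polynomials in $z_1,\dots,z_N$ by
$$
p_k\longmapsto m^{-1}(z_1^k+\dots+z_N^k).
$$
Then the ideal of $X_{(m^r,n^s)}$ is generated by the images of the Jack polynomials listed in Theorem \ref{main}. The coordinate ring has Hilbert series \eqref{H}, and the ideal has Hilbert series $1/(t)_N-H_{r,s}(t)$.
\end{corollary}
\begin{proof}
Give the roots the values $x_1,\dots,x_r$, each $m$ times, and $y_1,\dots,y_s$, each $n$ times. The resulting homomorphism on $\Lambda$ is $\varphi_{r,s}$. So the ideal of the locus is the image of $I_{r,s}$, and the coordinate ring is $\Lambda/I_{r,s}$. Formula \eqref{H} follows from \eqref{dec}, Theorem \ref{union}, Lemma \ref{comb} and \eqref{count}.
\end{proof}

\begin{remark}\rm
If $s<a$, then \eqref{H} has one term. It is the generic series $h_{r,s}$ of \cite{SV1}, which counts all diagrams with $\lambda'_{s+1}\le r$. For $a=2$ and $s\ge1$ formula \eqref{N} becomes
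$$
N_{r,s}=\frac{t^{(b+1)s(s-1)/2}}{(t)_r}\left(\frac{t^{(r+1)s}}{(t)_s}+\frac{t^{r(s-1)}}{(t)_{s-1}}\right).
$$
For $b=1$ the second sum in \eqref{H} is zero. So the ideal of polynomials of degree $N$ with two double roots has Hilbert series $N_{0,N}+N_{1,N-2}$, which is the formula of \cite{KMSV}.
\end{remark}

\begin{remark}\rm
The smallest case in the resonant range is $\nu=(2^3,3^2)$, where $(a,b)=(2,3)$. The mirror form of \eqref{H} gives
$$
H_{3,2}=N^*_{3,2}+N^*_{0,4}-N_{0,4}=h_{3,2}-\frac{t^{11}+t^{13}+t^{14}+t^{17}}{(1-t)(1-t^2)} .
$$
For generic $\theta$ the first relation has degree $12$. At $\theta_0=-2/3$ there is a relation of degree $11$, namely the Jack polynomial $P_\lambda$ with $\lambda'=(7,4)$.
\end{remark}

\begin{remark}\rm
Our generating set is infinite and we do not claim that it is minimal. In $N$ variables a finite subset suffices, by the Hilbert basis theorem. As in \cite{KMSV}, we work with monic polynomials; the homogeneous ideal of the projective closure is not determined here.
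\end{remark}

We finish with a dual form of Theorem \ref{step}. Every arc on the cusp $u^b=v^a$ has the form $u=w^a$, $v=w^b$ with $w=\sum_{k\ge0}w_kz^k$. So the reduced coordinate ring of its arc space is the subalgebra $\mathcal R\subset\C[w_0,w_1,\dots]$ generated by the coefficients $u_k$ of $w^a$ and $v_k$ of $w^b$.

\begin{corollary}
The algebra $\mathcal R$ has a basis consisting of the monomials
$$
u_{\kappa_1}\cdots u_{\kappa_r}\,v_{\mu_1}\cdots v_{\mu_s},\qquad r,s\ge0,
$$
where $\mu$ is admissible and $\kappa_1\ge\dots\ge\kappa_r\ge l(\mu)$.
\end{corollary}
\begin{proof}
Write $w=w_0\exp\sum_{k\ge1}\xi_kz^k$ and fix the degree $d$ in the $w_k$. If $ar+bs=d$, then
$$
\prod_{i=1}^ru(x_i)\prod_{j=1}^sv(y_j)=w_0^d\,\varphi_{r,s}\Bigl(\exp\sum_{k\ge1}a\,\xi_kp_k\Bigr).
$$
The exponential identifies $w_0^d\,\C[\xi_1,\xi_2,\dots]$ with the graded dual of $\Lambda$. Under this identification $u_{\kappa_1}\cdots v_{\mu_s}$ becomes the functional taking $f$ to the coefficient of $x^\kappa y^\mu$ in $\varphi_{r,s}(f)$. So the degree $d$ part of $\mathcal R$ is the annihilator of $\bigcap_{ar+bs=d}I_{r,s}$.

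The listed functionals with given $(r,s)$ vanish on $J_{r,s}$. By Theorem \ref{step} they restrict to a basis of the graded dual of $J_{r+b,s-a}/J_{r,s}$. These quotients, for $ar+bs=d$, are the successive factors of a filtration of $\Lambda/\bigcap I_{r,s}$. Hence the listed functionals form a basis of the annihilator.
\end{proof}

\end{document}
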